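\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\OO{{\mathcal O}}
\def\bd{\partial}
\def\dbar{\overline{\partial}}
\def\proof{\noindent{\bf Proof. }}
\def\epf{\hfill$\square$\medskip}

\begin{document}

\title{On the Signature of the Levi Form\\ and Solvability for $\dbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $J$ be the complex structure of $\CC^N$, and put
$d^c=\frac i2(\dbar-\bd)$, so that $dd^c=i\bd\dbar$. By a {\it CR manifold of
hypersurface type} we mean a smooth manifold $M$ without boundary, of
dimension $2m+1$, immersed in some $\CC^N$ in such a way that
$H=TM\cap JTM$ has complex rank $m\ge1$. Every real hypersurface in a Stein
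manifold of dimension at least two is an example. A {\it characteristic form}
is a smooth real $1$-form $\theta$ whose kernel is $H$. Such forms exist
locally, but need not exist globally. The Levi form of $\theta$ is the
Hermitian form $L_\theta(X)=d\theta(X,JX)$ on $H$. We write $n_+(p)$ and
$n_-(p)$ for the numbers of its positive and negative eigenvalues at $p$.
The point $p$ is {\it nondegenerate} if $n_+(p)+n_-(p)=m$, and {\it flat} if
$L_\theta$ vanishes at $p$. It has {\it index} $q$ if it is nondegenerate and
$n_-(p)=q$. No index is assigned to degenerate points.

Let $\Omega=\{\rho<0\}$ be a bounded domain in $\CC^n$, $n\ge2$, with smooth
boundary. On $\bd\Omega$ we use $\theta=d^c\rho$. The {\it outer boundary} of
$\Omega$ is the boundary of the unbounded component of
$\CC^n\setminus\overline\Omega$. We denote by $\Box_q$ the $\dbar$-Neumann
Laplacian on $L^2_{(0,q)}(\Omega)$, and call it {\it invertible} if it has a
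bounded inverse. This means that $\dbar u=f$ is solvable in $L^2$ for every
$\dbar$-closed $f\in L^2_{(0,q)}(\Omega)$, and that the range of $\dbar$ in
$L^2_{(0,q+1)}(\Omega)$ is closed.

If $n_+\ge n-q$ or $n_-\ge q+1$ at each boundary point, then $\Box_q$ has
closed range and finite dimensional kernel [H1], [FK]. This is condition
$Z(q)$. In the other direction, H\"ormander [H2] proved that if $\bd\Omega$
has a point of index $q$ and $\Box_q$ has closed range, then its kernel is
infinite dimensional. These two theorems are complementary at nondegenerate
points, and they leave a gap at degenerate ones. Work on closing the gap has
consisted largely in weakening $Z(q)$. Shaw [Sh] treated annuli between
pseudoconvex domains, and further sufficient conditions were found by Ho [Ho],
Zampieri [Z], and Harrington and Raich [HR1]. All of these restrict the Levi
form at its degenerate points. They also require each component of the
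boundary to be of convex type throughout or of concave type throughout.
Harrington and Raich showed in [HR2] that this dichotomy is forced by the
families of weighted estimates on which the method rests.

Is H\"ormander's obstruction the only one? In $\CC^3$, for $q=1$, it is absent
exactly when the determinant of the Levi form is nonnegative. A priori this
allows the boundary to pass from pseudoconvex to pseudoconcave across a closed
set of flat points, and the results just quoted do not apply. In higher
dimensions, degenerate points of mixed signature must be allowed for as well.
We show that the answer is yes for $(0,1)$-forms in $\CC^3$, and that it is
yes in every dimension $n\ge3$ when the degrees $1\le q\le n-2$ are taken
together. The reason is geometric: on a compact manifold, the nondegenerate
points control the degenerate ones.

\begin{theorem} Let $M$ be a compact CR manifold of hypersurface type with a
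global characteristic form, and let $a,b\ge0$. Then every connected component
of the open set $\{n_+\ge a,\ n_-\ge b\}$ contains a nondegenerate point.
In particular, the maxima of $n_+$ and of $n_-$ over $M$ are attained at
nondegenerate points.
\end{theorem}

\begin{theorem} Let $M$ be a compact CR manifold of hypersurface type, of
dimension at least $5$. Suppose that the Levi form is definite, of either
sign, at each nondegenerate point. Then there is a global characteristic form
$\theta$ such that $L_\theta\ge0$ on all of $M$.
\end{theorem}

Neither finite type nor real analyticity is assumed. In particular, a compact
connected hypersurface in $\CC^n$, $n\ge3$, whose Levi form is semidefinite at
each point bounds a pseudoconvex domain. This is the complex counterpart of
the theorem of Chern and Lashof [CL] and Sacksteder [Sa] that a closed
Euclidean hypersurface of dimension at least two with semidefinite second
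fundamental form is convex. Theorem 1.2 also shows that orientability, which
is assumed in the $L^2$ theory of $\dbar_b$ in [N], is automatic. Examples in
Section 4 show that the hypotheses are sharp.

We turn to the consequences for $\dbar$. In (iii) and (iv) below, the groups
$H^q(\Omega,\OO)$ involve no condition on growth at the boundary.

\begin{corollary} Let $\Omega\subset\CC^n$ be a bounded domain with smooth
boundary.

(i) $\Omega$ is pseudoconvex if and only if every nondegenerate boundary point
has index $0$.

(ii) Let $n\ge3$. The operators $\Box_1,\dots,\Box_{n-2}$ are all invertible
if and only if no boundary point has index in $\{1,\dots,n-2\}$.

(iii) Let $1\le q\le n-1$. If every index occurring on the outer boundary is
less than $q$, and every index occurring on the rest of the boundary is
greater than $q$, then $H^q(\Omega,\OO)=0$.

(iv) Let $n=3$. Then $\Box_1$ is invertible if and only if the determinant of
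the Levi form is nonnegative on $\bd\Omega$. In that case $H^1(\Omega,\OO)=0$,
so every additive Cousin problem on $\Omega$ is solvable.
\end{corollary}

The closest earlier result is due to Fu, Laurent-Thi\'ebaut and Shaw [FLS].
They proved that invertibility of $\Box_1,\dots,\Box_{n-2}$ characterizes
pseudoconvex domains with pseudoconvex holes. What is new in (ii) is that a
pointwise condition, imposed only at nondegenerate points, already forces this
structure. We do not decide the question for a single degree when $n\ge4$, nor
do we claim invertibility of $\Box_q$ under the hypothesis of (iii).

\section{Proof of Theorem 1.1}

A strictly plurisubharmonic function has no local maximum on the support of a
closed positive current of positive dimension. This is a standard application
of Stokes' theorem; see [Si] for arguments of this type. The next lemma adapts
that argument to the restriction of $\theta\wedge(d\theta)^r$ to an open set,
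although this form is not closed. Functions and forms on $\CC^N$ will be
pulled back to $M$ without change of notation.

\begin{lemma} Let $\theta$ be a characteristic form on an open set
$V\subset M$. Let $U\subset V$ be open, let $0\le r<m$, and let
$\epsilon=\pm1$. Assume that

(a) at each point of $U$ the rank of $L_\theta$ is at least $r$, and its
eigenvalues satisfy $\epsilon\lambda_{j_1}\cdots\lambda_{j_r}\ge0$ whenever
$j_1<\dots<j_r$;

(b) at each point of $V\cap\bd U$ the rank of $L_\theta$ is less than $r$.

\noindent Let $u$ be smooth and strictly plurisubharmonic on $\CC^N$. If
$L_\theta$ has rank at most $r$ at $p\in V\cap\overline U$, then $p$ is not a
local maximum point of $u|_{\overline U}$.
\end{lemma}

\proof Suppose that it is. We shrink $V$ to a small embedded coordinate ball
about $p$ and replace $U$ by $U\cap V$. After subtracting a small multiple of
$|z-p|^2$ from $u$, we may assume that $u$ is strictly plurisubharmonic near
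$\overline V$, and that $u<u(p)$ on $\overline U\setminus\{p\}$. Put
$\beta=dd^cu$ and $k=m-r-1\ge0$. Orient $V$ by
$d\sigma=\theta\wedge\beta^m/m!$. Since (a) depends only on the signature, we
may compute eigenvalues with respect to $\beta$.

Fix a real vector field $T$ with $\theta(T)=1$, and write
$$
d\theta=\omega+\theta\wedge\alpha,\qquad \alpha=\iota_Td\theta .
$$
Then $\iota_T\omega=0$, the forms $\omega$ and $d\theta$ agree on $H$, and
$$
(d\theta)^{r+1}=\omega^{r+1}+(r+1)\,\theta\wedge\alpha\wedge\omega^r.
\leqno(2.1)
$$
At a given point of $U$ choose a basis $\zeta_1,\dots,\zeta_m$ of the
$(1,0)$-forms on $H$ such that, on $H$,
$$
\beta=\sum i\zeta_j\wedge\bar\zeta_j,\qquad
\omega=\sum\lambda_j\,i\zeta_j\wedge\bar\zeta_j .
$$
Write $du=2\,{\rm Re}\sum u_j\zeta_j$ and $\alpha=2\,{\rm Re}\sum a_j\zeta_j$
on $H$. The coefficients of $i\zeta_j\wedge\bar\zeta_j$ in $du\wedge d^cu$ and
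in $\alpha\wedge d^cu$ are $|u_j|^2$ and ${\rm Re}(a_j\bar u_j)$,
respectively. On $H$ we also have
$$
\epsilon\,\omega^r\wedge\beta^k
=\sum_j w_j\bigwedge_{l\ne j}i\zeta_l\wedge\bar\zeta_l ,
$$
where $w_j/(r!\,k!)$ is the sum of those products
$\epsilon\lambda_{j_1}\cdots\lambda_{j_r}$, $j_1<\dots<j_r$, that do not
involve the index $j$. By (a), each $w_j$ is nonnegative. Let $w=\sum w_j$,
and let $\mu_1\ge\dots\ge\mu_m$ be the numbers $|\lambda_j|$ in decreasing
order. As $r<m$, every product occurs in some $w_j$, and so
$$
w\ge\mu_1\cdots\mu_r>0\quad\hbox{on }U. \leqno(2.2)
$$

Define a function $e$ by
$e\,d\sigma=\epsilon\,\omega^{r+1}\wedge d^cu\wedge\beta^k$. Because
$\iota_T\omega=0$, we have $|e|\le C\mu_1\cdots\mu_{r+1}\le C\mu_{r+1}w$ on
$U$. The function $\mu_{r+1}$ is continuous and vanishes at $p$. Shrinking $V$
once more, and using the boundedness of $\alpha$, we obtain a constant $C_0$
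such that
$$
|e|\le\frac w4,\qquad
(r+1)\sum_j w_j|a_j||u_j|\le\frac w4+C_0\sum_j w_j|u_j|^2
\quad\hbox{on }U. \leqno(2.3)
$$

Choose $c$ with $u(p)-1<c<u(p)$, so close to $u(p)$ that
$\overline U\cap\{u\ge c\}$ is a compact subset of $V$. Let $v=\max(u-c,0)$,
and fix an integer $\ell\ge\max(2,C_0)$. By (b), the smooth form
$\theta\wedge(d\theta)^r$ vanishes on $V\cap\bd U$. Therefore the $2m$-form
$$
\epsilon\,v^\ell\,\theta\wedge(d\theta)^r\wedge d^cu\wedge\beta^k ,
$$
extended by zero from $U$ to $V$, is Lipschitz and compactly supported. Its
first derivatives vanish almost everywhere on $V\setminus U$, as those of any
Lipschitz function do on its zero set. Stokes' theorem and (2.1) now give
$$
\int_U\Big(v^\ell w+\ell v^{\ell-1}\sum_jw_j|u_j|^2\Big)d\sigma
=\int_Uv^\ell\Big(e+(r+1)\sum_jw_j\,{\rm Re}(a_j\bar u_j)\Big)d\sigma .
$$
On $U$ we have $0\le v\le1$, so $\ell v^{\ell-1}\ge C_0v^\ell$. Hence (2.3)
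yields
$$
\frac12\int_Uv^\ell w\,d\sigma\le0 .
$$
This contradicts (2.2), since $p\in\overline U$ and $v(p)>0$.
\epf

\noindent{\bf Proof of Theorem 1.1.}
Let $G$ be a component of $\{n_+\ge a,\ n_-\ge b\}$, and let $r$ be the
largest rank of the Levi form on $G$. Suppose that $r<m$. Choose a point of
$G$ of rank $r$, let $(a',b')$ be its signature, and let $U$ be the set of
points of $G$ having this signature. The functions $n_\pm$ are lower
semicontinuous and $r$ is maximal, so $U$ is open.

At a point $x\in\overline U$ we have $n_+(x)\le a'$ and $n_-(x)\le b'$, so the
rank is at most $r$. If it equals $r$, then $x$ has signature $(a',b')$. In
that case $x$ belongs to $\{n_+\ge a,\ n_-\ge b\}$ and to $\overline G$, hence
to $G$, and hence to $U$. Thus the hypotheses of Lemma 2.1 hold with $V=M$ and
$\epsilon=(-1)^{b'}$. But $|z|^2$ attains a maximum on the compact set
$\overline U$, which is a contradiction. Therefore $r=m$.
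\epf

\section{Extension of coorientations}

To prove Theorem 1.2 we shall choose the sign of $\theta$ on the superlevel
sets of a Morse function, and continue this choice as the level decreases.
The scheme is that of the Morse theoretic proof of the Hartogs extension
theorem by Merker and Porten [MP]. Here Lemma 2.1 supplies the local
extension.

Throughout this section $M$ is compact, $m\ge2$, and the Levi form is
semidefinite at every point. Choose $z_0\in\CC^N$ so that $u=|z-z_0|^2$ is a
Morse function on $M$; almost every $z_0$ will do [M, \S6]. Let
$M_c=\{x\in M: u(x)>c\}$.

\begin{lemma} Let $p$ be a flat point and let $c=u(p)$. Then there are
arbitrarily small coordinate balls $V$ about $p$ such that $V\cap M_c$ is
nonempty and connected. In particular, $p$ is not a local maximum point
of $u$.
\end{lemma}

\proof This is clear at a regular point, so let $p$ be critical, and let $Q$
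be the real Hessian of $u|_M$ at $p$. We have $d^cu(X)=-\frac12du(JX)$, so for
any section $X$ of $H$,
$$
dd^cu(X,JX)=\frac12X^2u+\frac12(JX)^2u-d^cu([X,JX]).
$$
Flatness gives $[X,JX]_p\in H_p$, and $d^cu$ vanishes on $H_p$ because $p$ is
critical. Consequently $Q(X)+Q(JX)>0$ for all nonzero $X\in H_p$. A real
subspace $E\subset H_p$ on which $Q\le0$ must then satisfy $E\cap JE=0$, so
$\dim E\le m$. It follows that $Q$ has at least $m\ge2$ positive eigenvalues.
In Morse coordinates $u=c+|x|^2-|y|^2$, where $x$ has at least two components.
The set $\{|x|>|y|\}$ meets every ball about the origin in a nonempty
connected set.
\epf

Let $\widehat M\to M$ be the double cover whose fiber over $p$ consists of the
two rays of nonzero covectors that annihilate $H_p$. A {\it coorientation} of
a subset of $M$ is a continuous section of $\widehat M$ over it. We call it
{\it admissible} if the corresponding Levi form is nonnegative. At a point
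that is not flat, exactly one of the two rays is admissible.

\begin{proposition} Every admissible coorientation $s$ of $M_c$ extends to an
admissible coorientation of $M_{c'}$ for some $c'<c$.
\end{proposition}

\proof We claim that each $p$ with $u(p)=c$ has a neighborhood $V_p$ carrying
an admissible coorientation $s_p$ that agrees with $s$ on $V_p\cap M_c$. If
$p$ is not flat, we may take any neighborhood that contains no flat points.

Let $p$ be flat, and take $V$ as in Lemma 3.1. Since $V$ is a ball and
$V\cap M_c$ is connected, there is a characteristic form $\theta$ on $V$ that
induces $s$ on $V\cap M_c$. Let $U$ be the open set of points of $V$ at which
$L_\theta$ has a negative eigenvalue. By semidefiniteness, $L_\theta\le0$ on
$U$, and therefore $L_\theta=0$ on $V\cap\bd U$. Thus Lemma 2.1 applies with
$r=1<m$ and $\epsilon=-1$. Now $U$ does not meet $M_c$, so $u\le u(p)$ on
$\overline U$. The lemma shows that $p\notin\overline U$. The claim follows,
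with $V_p=V\setminus\overline U$ and with $s_p$ induced by $\theta$.

Shrink each $V_p$ so that it contains no critical point of $u$ other than
possibly $p$, and define $s(p)=s_p(p)$. Any other point $p'$ of
$V_p\cap\{u=c\}$ is regular, and so is a limit of points of $M_c$. Hence
$s_p(p')=s_{p'}(p')$. Thus $s=s_p$ on $V_p\cap\{u\ge c\}$, and $s$ is a
continuous section over the compact set $\{u\ge c\}$.

A section of a covering over a compact set extends to a neighborhood of that
set. The extension coincides with $s_p$ near each $p\in\{u=c\}$, so it is
admissible on some neighborhood of $\{u\ge c\}$. That neighborhood contains
$M_{c'}$ for some $c'<c$.
\epf

\section{Proof of Theorem 1.2}

\proof The double cover $\widehat M$ is itself a compact CR manifold of
hypersurface type, and it has a global characteristic form. If its Levi form
had eigenvalues of both signs somewhere, then Theorem 1.1, with $a=b=1$, would
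provide a nondegenerate point with the same property. This is excluded by
hypothesis. So the Levi form of $M$ is semidefinite everywhere, and Section 3
applies.

There is at most one admissible coorientation of $M_c$. Indeed, each component
of $M_c$ contains a local maximum point of $u$. By Lemma 3.1 that point is not
flat. Two admissible coorientations therefore agree there, and hence on the
whole component.

Let $I$ be the set of those $c\in\RR$ for which $M_c$ has an admissible
coorientation. It contains all large $c$, for which $M_c$ is empty, and it
contains $[c,\infty)$ whenever it contains $c$. Suppose that $c_0=\inf I$ is
finite. By uniqueness the admissible coorientations of the sets $M_c$,
$c>c_0$, are compatible, so $c_0\in I$. Proposition 3.2 then contradicts the
definition of $c_0$. Hence $I=\RR$, and $M$ has an admissible coorientation.
A partition of unity produces a characteristic form that induces it.
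\epf

The restriction on the dimension is needed, since every hypersurface in
$\CC^2$ satisfies the hypothesis on the Levi form. Compactness is needed too.
On the closed connected hypersurface
$$
\{(z,w)\in\CC^m\times\CC:\ {\rm Im}\,(we^{-i|z|^2})=0\}
$$
the Levi form is a definite form multiplied by ${\rm Re}\,(we^{-i|z|^2})$, and
this factor changes sign.

Finally, every one of the intermediate indices has to be excluded. The
following domains are complex versions of an example in [CL]. For
$1\le k\le n-2$ let
$$
\Omega=\{(z,w)\in\CC^{k+1}\times\CC^{n-k-1}:\ (|z|-3)^2+|w|^2<1\}.
$$
At a boundary point, the $k$-dimensional space $z^\perp\times\{0\}$ is complex
tangential. It is an eigenspace of the complex Hessian of the defining
function, with eigenvalue $(|z|-3)/|z|$. On its orthogonal complement the
eigenvalues are $1$ and $(2|z|-3)/(2|z|)$, both of which are positive. Thus
$\bd\Omega$ is connected and real analytic, the only indices that occur on it
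are $0$ and $k$, and $\Omega$ is not pseudoconvex.

\section{Proof of Corollary 1.3}

Part (iii) requires the vanishing and approximation theorems of Andreotti and
Grauert [AG], in the following form.

\begin{lemma} Let $\phi$ be a smooth exhaustion function on an open set
$D\subset\CC^n$, whose complex Hessian has at least $n-k+1$ positive
eigenvalues everywhere, where $k\ge1$. Let $W=\{\phi<c\}$, $c\le\infty$. Then
$H^j(W,\OO)=0$ for $j\ge k$. Moreover, the smooth $\dbar$-closed
$(0,k-1)$-forms on $D$ are dense among those on $W$.
\end{lemma}

We apply it on neighborhoods of the holes of $\Omega$. These neighborhoods
need not be Stein, even when the holes are pseudoconvex.

\begin{proposition} Let $1\le q\le n-2$. Let $K\subset\CC^n$ be the closure of
a smoothly bounded, bounded open set whose Levi form has at least $q+1$
nonnegative eigenvalues at every boundary point. Then
$H^q(\CC^n\setminus K,\OO)=0$.
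\end{proposition}

\proof Write $K=\{\rho\le0\}$, where $\rho$ is a smooth defining function
equal to $1$ outside a compact set. Suppose that $0<\rho(z)\le\frac12$, and
let $z'$ be a point of $\bd K$ nearest to $z$. Then $|z-z'|=O(\rho(z))$. Let
$E$ be a $(q+1)$-dimensional subspace of the complex tangent space at $z'$ on
which the Levi form is nonnegative. There is a constant $C$, independent of
$z$, such that for $X\in E$,
$$
\Big|\sum\rho_j(z)X_j\Big|\le C\rho(z)|X|,\qquad
\sum\rho_{j\bar l}(z)X_j\overline X_l\ge-C\rho(z)|X|^2. \leqno(5.1)
$$

For large $R$ choose a smooth function $h$ on $\RR$ that vanishes on
$(-\infty,-R]$, is constant on $[-1,\infty)$, and satisfies $0\le h'\le1$,
$|h''|\le2$, and $h'=1$ on $[-R+1,-2]$. Put
$$
\phi=h(\log\rho)+A|z|^2,\qquad A=1+C+3C^2,
$$
the first term being zero on $K$. By (5.1), the complex Hessian of
$h(\log\rho)$ at $z$ is at least $-(C+3C^2)|X|^2$ on $E$. Where $\rho\le0$ or
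$\rho>\frac12$, that function is locally constant. Hence $\phi$ is an
exhaustion of $\CC^n$ whose complex Hessian has at least $q+1$ positive
eigenvalues everywhere. Let
$$
W=\{\phi<1+A\max_K|z|^2\}.
$$
Then $K\subset W$. Since $A$ does not depend on $R$, these sets form a
neighborhood basis of $K$ as $R\to\infty$.

Apply Lemma 5.1 with $D=\CC^n$ and $k=n-q$. Smooth closed forms on $W$ of
degree at least $n-q$ are exact. Those of degree $n-q-1$ are limits of closed
forms on $\CC^n$, and the latter are exact because $n-q-1\ge1$.

We now use Serre duality [Se]. Let $j$ be $q$ or $q+1$, and let $g$ be a
$\dbar$-closed $(0,j)$-current with compact support in $W$. By the preceding
paragraph, $g$ annihilates all smooth closed $(n,n-j)$-forms on $W$, and the
range of $\dbar$ in the smooth $(n,n-j+1)$-forms is closed. The open mapping
and Hahn--Banach theorems then give $g=\dbar v$, where $v$ is a current with
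compact support in $W$. This has the following consequence.

\smallskip
\noindent$(*)$ {\it Let $f$ be a $\dbar$-closed current of type $(0,q-1)$ or
$(0,q)$ on $\CC^n\setminus S$, where $S\subset W$ is compact. Then $f$ agrees,
outside some compact subset of $W$, with a $\dbar$-closed current on $\CC^n$.}
\smallskip

\noindent Indeed, take a smooth $\chi$ that vanishes near $S$ and equals $1$
outside a compact subset of $W$. Write $\dbar(\chi f)=\dbar v$ as above. Then
$\chi f-v$ is the required current.

Choose such neighborhoods $W_\nu$ with $W_{\nu+1}\subset\subset W_\nu$ and
$\bigcap W_\nu=K$. Let $f$ be a closed $(0,q)$-current on $\CC^n\setminus K$.
By $(*)$ and the solvability of $\dbar$ on $\CC^n$, there are currents $v_\nu$
on $\CC^n$ with $\dbar v_\nu=f$ outside a compact subset of $W_\nu$. The
difference $v_{\nu+1}-v_\nu$ is closed outside a compact subset of $W_\nu$.
Using $(*)$ in degree $q-1$, we may inductively subtract a closed current on
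$\CC^n$ from $v_{\nu+1}$ so that $v_{\nu+1}=v_\nu$ outside $\overline W_\nu$.
The $v_\nu$ then define a primitive of $f$ on $\CC^n\setminus K$. Since
currents compute the cohomology of $\OO$, the proposition is proved.
\epf

\noindent{\bf Proof of Corollary 1.3.}
Part (i) is Theorem 1.1 with $a=0$ and $b=1$. For the other parts write
$$
\Omega=\Omega_0\setminus K,\qquad
K=\overline\Omega_1\cup\dots\cup\overline\Omega_s ,
$$
where the $\Omega_j$ are bounded domains with smooth connected boundaries, and
$\overline\Omega_1,\dots,\overline\Omega_s$ are disjoint subsets of
$\Omega_0$. Possibly $s=0$.

In (ii), necessity is the theorem of H\"ormander [H2] quoted in the
introduction. Conversely, suppose that none of the indices $1,\dots,n-2$
occurs. By Theorem 1.2 and connectedness, the Levi form of each $\Omega_j$ is
everywhere nonnegative or everywhere nonpositive. It is positive definite at a
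point of $\bd\Omega_j$ farthest from the origin. So all of
$\Omega_0,\dots,\Omega_s$ are pseudoconvex. On a smoothly bounded pseudoconvex
domain with finitely many smoothly bounded pseudoconvex holes, $\Box_q$ is
invertible for $1\le q\le n-2$. This is a case of [HR1, Theorem 1.1], where
one takes the tensor $\Upsilon$ of that paper to be zero on the outer boundary
and the identity on the other components. See also [FLS].

Consider (iii). By Theorem 1.1, $n_-\le q-1$ at every point of $\bd\Omega_0$.
A smoothly bounded domain with this property has a smooth exhaustion function
whose complex Hessian has at least $n-q+1$ positive eigenvalues everywhere
[V]. Hence $H^q(\Omega_0,\OO)=0$ by Lemma 5.1, and we are done if $K$ is
empty. Otherwise $\bd K$ has nondegenerate points, so $q\le n-2$. At these
points the Levi form of $\Omega$ satisfies $n_+\le n-2-q$. By Theorem 1.1 the
same bound holds on all of $\bd K$. The Levi form of $K$ has the opposite
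sign, so it has at least $q+1$ nonnegative eigenvalues. The Mayer--Vietoris
sequence for $\CC^n=\Omega_0\cup(\CC^n\setminus K)$, together with
Proposition 5.2, gives
$$
H^q(\Omega,\OO)\cong H^q(\Omega_0,\OO)\oplus H^q(\CC^n\setminus K,\OO)=0 .
$$

When $n=3$, the points of index $1$ are those at which the determinant of the
Levi form is negative. So the first assertion of (iv) is a case of (ii). If
there are no such points, the proof of (ii) shows that only index $0$ occurs
on $\bd\Omega_0$, and only index $2$ on $\bd K$. Part (iii) then applies with
$q=1$.
\epf

\end{document}
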